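\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Chaotic Ricci Iterations on Bundles over Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
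We show that the Ricci operator $g\mapsto \Rc g$ can have positive topological entropy on a compact set of Riemannian metrics. On certain principal $\SO(13)$ bundles over real flag manifolds it has the full shift on two symbols as a factor. Up to isometry it has periodic points of every period, and there are uncountably many two-sided Ricci iterations of bounded geometry which stay away from all Einstein metrics. We also obtain homogeneous Einstein metrics with $\Rc g=g$ whose Lichnerowicz Laplacians have arbitrarily negative eigenvalues.
\end{abstract}

\maketitle

\section{\bf Introduction}

When the Ricci tensor of a metric $g$ is positive definite, it is again a metric, and we may take its Ricci tensor in turn. A sequence of metrics with $\Rc g_{i+1}=g_i$ is called a \emph{Ricci iteration}, and a sequence $g,\Rc g,\Rc^2g,\dots$ of metrics is called an \emph{ancient} Ricci iteration. Rubinstein \cite{Ru07,Ru08} introduced the Ricci iteration as a discretization of the Ricci flow. One motivation was the question of DeTurck and Nadel whether the Ricci operator has periodic points other than Einstein metrics (see \cite{Na95} and \cite[\S2.2]{PR19}).

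The Ricci flow on a closed manifold has no orbits which are periodic up to diffeomorphism and scaling, apart from solitons \cite{Pe02}. The K\"ahler--Ricci iteration behaves in the same way. Its periodic points are K\"ahler--Einstein \cite{Na95,Ru07,Ke09}, and it converges modulo automorphisms whenever a K\"ahler--Einstein metric exists \cite{DR19}. Outside K\"ahler geometry, convergence has been proved on homogeneous spaces with two inequivalent isotropy summands \cite{PR19}, for left-invariant metrics on $S^3$ \cite{BPRZ}, and near certain Einstein metrics \cite{BPRZ,BH}. Pulemotov and Rubinstein ask for a description of the metrics to which $\Rc$ can be applied infinitely often \cite[Question 2.3]{PR19}. For homogeneous spaces with maximal isotropy they prove that iterations are relatively compact, and they conjecture that ancient iterations converge to Einstein metrics \cite[\S2.3]{PR19}.

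These results leave open whether the Ricci iteration is gradient-like in general, in the sense that relatively compact orbits approach the set of Einstein metrics. In this paper we shall show that it is not, and that it can in fact be chaotic. Our examples are the homogeneous spaces
\begin{equation}\label{eq M}
M=\SO(n_1+\cdots+n_K+k)/(\SO(n_1)\times\cdots\times\SO(n_K)),
\end{equation}
which are closed, simply connected principal $\SO(k)$ bundles over real flag manifolds.

\vskip .3cm
\noindent{\bf Main Theorem.} {\em There are a space $M$ as in \eqref{eq M}, with $K=14$ and $k=13$, and a compact set $\Lambda$ of invariant metrics on $M$ with $\Rc(\Lambda)=\Lambda$, having the following properties.

\noindent $($i$)$ There is a continuous surjection $\Lambda\to\{0,1\}^{\mathbb N}$ which takes equal values on isometric metrics and carries $\Rc$ to the shift. In particular the topological entropy of $\Rc$ on $\Lambda$ is at least $\log 2$.

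\noindent $($ii$)$ For every $p\geq1$ there is a non-Einstein metric $g\in\Lambda$ such that $\Rc^pg$ is isometric to $g$, while $\Rc^qg$ is not isometric to $g$ for $0<q<p$.

\noindent $($iii$)$ There are uncountably many sequences $(g_j)_{j\in\Z}$ in $\Lambda$ with $\Rc g_j=g_{j+1}$ and with pairwise non-isometric $g_0$, none of which converges modulo diffeomorphisms in either direction or has an Einstein metric as a limit point.}
\vskip .2cm

By (ii), no isometry invariant functional is strictly monotone along the Ricci iteration away from Einstein metrics. So Perelman's entropy and the K-energy have no such analogue for the general Riemannian iteration.

The theorem has two limitations. First, the periodicity in (ii) is up to a diffeomorphism, as in Perelman's theorem, and we do not prove the literal equality $\Rc^pg=g$ (see Remark \ref{rem recurrence}). Second, our isotropy groups are not maximal, so the conjecture of Pulemotov and Rubinstein is not decided here. Part (iii) shows that their maximality hypothesis cannot be replaced by relative compactness.

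Technically, the convergence proofs mentioned above rely on monotone quantities or on contraction near a fixed point, whereas we need a linearization with very negative eigenvalues. When all the $n_a$ are large, the Ricci operator on $M$ is close to an explicit rational map on tuples of $k\times k$ matrices. We add to the isotropy group, one at a time, factors which are much smaller than the previous ones. Each step creates a small spherical fibre, as in Jensen's Einstein metrics \cite{Je73}, and we couple this fibre to the base through off-diagonal entries of the metric. The main point is that each step lowers a certain eigenvalue $\mu$ by $\frac12$. In a last step the dynamics reduces to the planar map
\[
(\beta,x)\longmapsto\Big(\big(\mu+\tfrac1{2x}\big)\beta,\;1-\beta^2\Big),
\]
which has a horseshoe once $\mu\leq-5$. We find the horseshoe by prescribing a sequence of signs and solving a contraction, in the manner of the anti-integrable limit of Aubry and Abramovici \cite{AA90}.

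The same steps show that the lowest eigenvalue of the Lichnerowicz Laplacian of a compact homogeneous Einstein manifold with $\Rc g=g$ has no lower bound independent of the dimension. Arbitrarily negative eigenvalues were previously observed on B\"ohm's inhomogeneous Einstein metrics \cite{GHP03}. In the homogeneous case, the invariant spectrum has been computed for several families in \cite{LW}.

The paper is organized as follows. In \S\ref{sec 2} we compute the Ricci operator of $M$ and linearize its limit for large $n_a$ (Proposition \ref{prop Ricci} and Lemma \ref{lem Kahler}). In \S\ref{sec 3} we study the effect of adding a small factor, first on fixed points (Proposition \ref{prop step}) and then on orbits indexed by the shift (Proposition \ref{prop shift}). In \S\ref{sec 4} we return to finite $n_a$ and prove the Main Theorem. In \S\ref{sec 5} we treat the Lichnerowicz Laplacian (Theorem \ref{thm Lich}).

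\section{\bf The Ricci operator on bundles over flag manifolds and its linearization}\label{sec 2}

In this section we write the Ricci operator of $M$ as a perturbation of a triangular map which depends only on the ratios of the $n_a$. We then describe some explicit fixed points of that map and the linear operators attached to them.

\subsection{Some facts about the bundles}

Let $K\geq2$, $n_a\geq3$ and $N=\sum n_a$. Write $\R^{N+k}=V_1\oplus\cdots\oplus V_K\oplus\R^k$ with $\dim V_a=n_a$, and put $G=\SO(N+k)$ and $H=\prod\SO(V_a)$. The space $M=G/H$ is simply connected, because $H$ is connected and $\pi_1(H)\to\pi_1(G)$ is onto.

Let $Q$ be the bi-invariant inner product on $\so(N+k)=\Lambda^2\R^{N+k}$ in which the elements $e_i\wedge e_j$, $i<j$, are orthonormal. The isotropy representation is
\[
\m=\bigoplus_{a<b}V_a\otimes V_b\;\oplus\;\bigoplus_aV_a\otimes\R^k\;\oplus\;\so(k).
\]
The modules $V_a\otimes V_b$ and $V_a$ are absolutely irreducible, nontrivial and pairwise inequivalent. Hence an invariant metric is given, relative to $Q$, by a triple $(y,B,X)$. Here $y=(y_{ab})$ is a collection of positive numbers with $y_{ab}=y_{ba}$, $B=(B_1,\dots,B_K)$ is a tuple of positive definite operators on $\R^k$, and $X$ is a positive definite operator on $\so(k)$.

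Conjugation by $P\in\Or(k)$ induces a diffeomorphism of $M$. It fixes $y$, sends $B_a$ to $PB_aP^T$, and conjugates $X$ by $\Lambda^2P$. We denote this action, and the corresponding action of $\so(k)$, by a dot. The Ricci operator is equivariant for it.

\subsection{The Ricci operator: a matrix recursion}

For positive real weights $\nu=(\nu_1,\dots,\nu_K)$ with sum $|\nu|$ we define
\begin{align}
\Psi_{ab}(y)&=|\nu|+\frac12\sum_{c\neq a,b}\nu_c\left(\frac{y_{ab}^2}{y_{ac}y_{bc}}-\frac{y_{ac}}{y_{bc}}-\frac{y_{bc}}{y_{ac}}\right),\label{eq Psi}\\
\Phi_a(y,B)&=|\nu|+\frac12\sum_{b\neq a}\nu_b\left(\frac{B_aB_b^{-1}B_a}{y_{ab}}-\frac{B_b}{y_{ab}}-y_{ab}B_b^{-1}\right),\label{eq Phi}\\
\Xi(B,X)&=X\mathfrak bX-\mathfrak a.\label{eq Xi}
\end{align}
In the last line $\mathfrak b=\frac12\sum\nu_a\Lambda^2(B_a^{-1})$, and $\mathfrak a$ is the symmetric operator on $\so(k)$ with
\[
Q(\mathfrak aU,U)=\frac12\sum_a\nu_a\big(\tr(U^TB_aUB_a^{-1})-2Q(U,U)\big).
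\]
Clearly $\mathfrak b>0$. Diagonalizing each $B_a$ and using $t+t^{-1}\geq2$, we see that $\mathfrak a\geq0$.

\begin{proposition}\label{prop Ricci}
There is a smooth $\Or(k)$-equivariant map $\mathcal E$, depending only on $K$ and $k$, with the following property. If $n_a=T\nu_a$ for all $a$, then the Ricci tensor of the metric $T(y,B,X)$ is
\begin{equation}\label{eq Ricci}
T\Big(\big(\Psi(y),\Phi(y,B),\Xi(B,X)\big)+T^{-1}\mathcal E(y,B,X)\Big).
\end{equation}
\end{proposition}

\begin{proof}
The Ricci tensor is scale invariant, so we compute it for $g=(y,B,X)$. The Killing form of $G$ is $-2(N+k-2)Q$. By \cite[Corollary 7.38]{Be87}, for $U\in\m$ and a $g$-orthonormal basis $(f_i)$ of $\m$,
\[
\Rc(U,U)=(N+k-2)Q(U,U)-\frac12\sum_i\big|[U,f_i]_\m\big|_g^2+\frac14\sum_{i,j}g([f_i,f_j]_\m,U)^2 .
\]
The first term accounts for $|\nu|$ in \eqref{eq Psi} and \eqref{eq Phi}, and for the term $-2Q$ in $\mathfrak a$. For the others we use $[v\wedge u,v\wedge w]=\pm u\wedge w$, where $v$ is a unit vector orthogonal to $u$ and $w$. Below, $v\in V_a$ and $w\in V_b$ are unit vectors.

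Let $U=v\wedge w$. Each basis vector of $V_c$, $c\neq a,b$, contributes one half of the bracket in \eqref{eq Psi}. Vectors of $V_a$ and $V_b$ contribute nothing, since the relevant brackets lie in $\mathfrak h$ or vanish. The contribution of $\R^k$ is independent of the $n_c$.

Let $U=v\wedge\xi$ with $\xi\in\R^k$. For each basis vector $w$ of $V_b$, $b\neq a$, the first sum contains the terms $\xi^TB_b\xi/y_{ab}$ and $y_{ab}\xi^TB_b^{-1}\xi$. The second sum contains $2\xi^TB_aB_b^{-1}B_a\xi/y_{ab}$. All the remaining nonzero terms involve $\so(k)$ and are independent of the $n_c$.

Let $U\in\so(k)$. For each basis vector of $V_a$, the first sum contains $\tr(U^TB_aUB_a^{-1})$ and the second contains $2Q(\Lambda^2(B_a^{-1})XU,XU)$. The remaining terms come from brackets inside $\so(k)$.

Collecting in $\mathcal E$ all the terms which do not depend on the $n_c$ gives \eqref{eq Ricci}.
\end{proof}

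\subsection{Explicit fixed points and the linearization}\label{subsec fixed}

We call the indices $a$ \emph{blocks}, and we fix a linear order on them. Place adjacent intervals of lengths $2\nu_a$ on the real line in this order. Let $p_a$ be their midpoints, and let $p$ be an endpoint of one of the intervals. Put
\begin{equation}\label{eq y tau}
y_{ab}(\nu)=|p_a-p_b|,\qquad \tau_a=|p-p_a|.
\end{equation}
The numbers $y_{ab}(\nu)$ are those of the K\"ahler--Einstein metric on a complex flag manifold (see \cite{Ar93}). Until \S\ref{sec 4} we always take $y=y(\nu)$, and we write $\Phi(B)$ for $\Phi(y(\nu),B)$. Note that \eqref{eq Phi} makes sense for matrices of any size and respects direct sums.

For a tuple $A$ of positive definite $k\times k$ matrices, differentiate $\Phi$ at the tuple $(\tau_a\oplus A_a)$ in the off-diagonal directions. This gives an operator $L_A$ on $(\R^k)^K$, namely
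\begin{equation}\label{eq L}
(L_Av)_a=\sum_{b\neq a}\frac{\nu_b}{2y_{ab}}\left[\Big(\frac{\tau_a}{\tau_b}+A_aA_b^{-1}\Big)v_a+\Big(\frac{(y_{ab}^2-\tau_aA_a)A_b^{-1}}{\tau_b}-1\Big)v_b\right].
\end{equation}
For $k=1$ and $A=\tau$, the operator $L_\tau$ is also the derivative of $\Phi$ at the tuple of numbers $\tau$. We equip $(\R^k)^K$ with the inner product
\[
\langle v,v'\rangle_A=\frac12\sum_a\frac{\nu_a}{\tau_a}\,v_a^TA_a^{-1}v_a' .
\]
We define $\Gamma_A:\R^k\to(\R^k)^K$ by $(\Gamma_A\xi)_a=(A_a-\tau_a)\xi$. Its adjoint is
\begin{equation}\label{eq Gamma}
\Gamma_A^*v=\frac12\sum_a\nu_a(\tau_a^{-1}-A_a^{-1})v_a .
\end{equation}
As usual, a fixed point is \emph{hyperbolic} if the derivative there has no eigenvalue of modulus one.

\begin{lemma}\label{lem Kahler}
$($i$)$ We have $\Psi(y(\nu))=y(\nu)$ and $\Phi(\tau)=\tau$.

\noindent $($ii$)$ The operator $L_A$ is self-adjoint, and $L_\tau\geq0$. If $\Phi(A)=A$, then $L_A\Gamma_A=\Gamma_A$.

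\noindent $($iii$)$ For $\nu$ outside a proper algebraic subset, $y(\nu)$ is a hyperbolic fixed point of $\Psi$.
\end{lemma}

\begin{proof}
(i) The bracket in \eqref{eq Psi} equals $2$ if $p_c$ lies between $p_a$ and $p_b$, and it equals $-2$ otherwise. So $\Psi_{ab}=\nu_a+\nu_b+2\sum\nu_c=y_{ab}$, where the sum is over the blocks between $a$ and $b$. The computation for $\tau$ is the same.

\vskip .1cm
(ii) In $\langle v',L_Av\rangle_A$ the matrix pairing $v'_a$ with $v_a$ is symmetric. For $b\neq a$ the matrix pairing $v_a'$ with $v_b$ is
\[
\frac{\nu_a\nu_b}{4y_{ab}}\left(\frac{y_{ab}^2A_a^{-1}A_b^{-1}}{\tau_a\tau_b}-\frac{A_a^{-1}}{\tau_a}-\frac{A_b^{-1}}{\tau_b}\right),
\]
which is transposed when $a$ and $b$ are interchanged. Hence $L_A$ is self-adjoint.

Let $\epsilon_a$ be the sign of $p_a-p$. Then $y_{ab}^2=\tau_a^2+\tau_b^2-2\epsilon_a\epsilon_b\tau_a\tau_b$, and so
\begin{equation}\label{eq Ltau}
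(L_\tau s)_a=\sum_{b\neq a}r_{ab}(s_a-\epsilon_a\epsilon_bs_b),\qquad r_{ab}=\frac{\nu_b\tau_a}{\tau_by_{ab}} .
\end{equation}
Therefore
\[
\langle s,L_\tau s\rangle_\tau=\frac12\sum_{a<b}\frac{\nu_a\nu_b}{\tau_a\tau_by_{ab}}(\epsilon_as_a-\epsilon_bs_b)^2\geq0 .
\]
If $\Phi(A)=A$, then the $\Or(k+1)$-orbit of $\tau\oplus A$ consists of fixed points. The vectors $\Gamma_A\xi$ are tangent to this orbit, which gives the last assertion.

\vskip .1cm
(iii) The vector field $y-\Psi(y)$ is the gradient of
\[
\sum_{a<b}\nu_a\nu_b\Big(\frac{|\nu|}{y_{ab}}+\log y_{ab}\Big)-\frac12\sum_{a<b<c}\nu_a\nu_b\nu_c\,\frac{y_{ab}^2+y_{ac}^2+y_{bc}^2}{y_{ab}y_{ac}y_{bc}}
\]
for the metric $\sum\nu_a\nu_b\,y_{ab}^{-2}dy_{ab}^2$. Hence $J=D\Psi(y(\nu))$ has real eigenvalues. It suffices to show that the rational function $\det(J^2-1)$ of $\nu$ is not identically zero.

We use induction on $K$. For $K=2$ we have $J=0$. For $K>2$, let the weight of the first block tend to zero. Then $J$ tends to a block triangular matrix. Its diagonal blocks are the matrix $J$ of the remaining $K-1$ blocks and their operator $L_\tau$, with $p$ the leftmost endpoint. So it is enough to show that the rational function $\det(L_\tau^2-1)$ is not identically zero.

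Number the remaining blocks $1,\dots,K-1$ from left to right, take $\nu_a=\delta^a$, and let $\delta\to0$. In \eqref{eq Ltau} we get $r_{ab}\to0$ for $a<b$, $r_{a1}\to2$ for $a>1$, and $r_{ab}\to1$ for $a>b>1$. Thus $L_\tau$ tends to a triangular matrix with diagonal entries $0,2,3,\dots,K-1$. None of them is $\pm1$, and (iii) follows.
\end{proof}

We shall first construct fixed points only modulo $\Or(k)$. The next lemma will show that they are actual fixed points.

\begin{lemma}\label{lem true}
Let $g=(g_i)$ be a finite tuple of positive definite matrices, and let $c_i>0$. Put $(h,h')_g=\sum c_i\tr(g_i^{-1}h_ig_i^{-1}h_i')$. Let $\xi_i$ be skew-symmetric matrices with $\|g_i^{-1/2}\xi_ig_i^{1/2}\|\leq\frac14$, acting by conjugation. If $(e^\xi\cdot g-g,\,\xi\cdot g)_g=0$, then $e^\xi\cdot g=g$.
\end{lemma}

\begin{proof}
Put $h=\xi\cdot g$, so that $e^\xi\cdot g-g=\int_0^1e^{t\xi}\cdot h\,dt$. Let $\hat h_i=g_i^{-1/2}h_ig_i^{-1/2}$ and $\hat\xi_i=g_i^{-1/2}\xi_ig_i^{1/2}$. The action of $e^{t\xi}$ takes $\hat h_i$ to $e^{t\hat\xi_i}\hat h_i(e^{t\hat\xi_i})^T$. Hence $|e^{t\xi}\cdot h-h|_g\leq(e^{1/2}-1)|h|_g$ for $0\leq t\leq1$. This gives $0\geq(2-e^{1/2})|h|_g^2$, and so $h=0$.
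\end{proof}

The orthogonality hypothesis holds when $g=B$, $c_a=\nu_a$, $\xi\in\so(k)$ and $e^\xi\cdot B=\Phi(B)$. Indeed, $(\Phi(B)-B,\xi\cdot B)_B=\sum\nu_a\tr([\Phi_a,B_a^{-1}]\xi)$, and
\[
\sum_a\nu_a[\Phi_a,B_a^{-1}]=\sum_{a\neq b}\frac{\nu_a\nu_b}{2y_{ab}}\big([B_a,B_b^{-1}]-[B_b,B_a^{-1}]-y_{ab}^2[B_b^{-1},B_a^{-1}]\big)=0,
\]
because the summand is antisymmetric in $a$ and $b$.

\section{\bf Adding a small block}\label{sec 3}

In this section we insert a new block of small weight and enlarge the matrices by one row and one column. We compute the limit of $\Phi$ as this weight tends to zero, and then perturb fixed points and orbits of the limit map.

\subsection{Regular orbits}

Let $\sigma$ be a homeomorphism of a compact metric space $\Sigma$. Let $F$ be a smooth map from an open subset of a finite-dimensional affine space to that space. An \emph{orbit of $F$ over $\Sigma$} is a continuous map $u$ on $\Sigma$ with $F\circ u=u\circ\sigma$. We call it \emph{regular} if the operator
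\begin{equation}\label{eq reg}
h\longmapsto h\circ\sigma-DF(u)h
\end{equation}
is invertible on continuous vector valued functions on $\Sigma$. The following facts are standard.

\begin{lemma}\label{lem persist}
$($i$)$ If $F_t$ depends smoothly on a parameter $t$ and $u_0$ is a regular orbit of $F_0$, then for small $t$ the map $F_t$ has a regular orbit $u_t$, and $u_t\to u_0$ uniformly as $t\to0$.

\noindent $($ii$)$ The operator \eqref{eq reg} is invertible if $DF(u)$ is a constant matrix with no eigenvalue of modulus one, or a scalar function of modulus greater than one. It is also invertible if $DF(u)$ is block triangular and each diagonal block gives an invertible operator.
\end{lemma}

\begin{proof}
Part (i) is the implicit function theorem for the map $u\mapsto u\circ\sigma-F_t\circ u$ on continuous functions. For (ii), note that $h\mapsto h\circ\sigma$ is an invertible isometry. Neumann series in the expanding and contracting directions give the inverse in the first two cases. The third case follows by back substitution.
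\end{proof}

\subsection{The limit map}

Cut the line at the point $p$ and insert an interval of length $2\eps$, where $\eps=\eta^2$. This adds a block $*$ of weight $\eps$. The numbers $y_{ab}$ change by $0$ or $2\eps$, and $y_{a*}=\tau_a+\eps$. Let $\hat\Phi$ be the map \eqref{eq Phi} for the enlarged set of blocks.

We apply $\hat\Phi$ to matrices on $\R^r\oplus\R^k$ of the form
\begin{equation}\label{eq form}
B_a=\begin{pmatrix}\tau_a+\eta s_a&\eta v_a^T\\ \eta v_a&A_a\end{pmatrix},\qquad B_*=\begin{pmatrix}\eps x&0\\0&D\end{pmatrix},
\end{equation}
where $A_a$, $D$ and $x$ are positive definite and $s_a$ is symmetric. We shall need $r=1$ and $r=2$. The operators $L_A$ and $\Gamma_A^*$ act on $v$ column by column, and $L_\tau$ acts on $s$ entry by entry. The expressions $\langle v,v\rangle_A$ and $\langle s,s\rangle_\tau$ are now $r\times r$ matrices. We also put
\[
\mathfrak q=\frac12\sum_a\frac{\nu_a}{\tau_a}A_a^{-1}>0,\qquad \mathfrak p=\frac12\sum_a\nu_a\Big(\frac{A_a}{\tau_a}+\tau_aA_a^{-1}-2\Big)\geq0 .
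\]

\begin{proposition}\label{prop limit}
On the set where $D\mathfrak qD-\mathfrak p$ is invertible, and locally for small $\eta$, there is a $k\times r$ matrix $\zeta$ with the following property. If
\[
R=\exp\begin{pmatrix}0&\eta\zeta^T\\-\eta\zeta&0\end{pmatrix},
\]
then $R\cdot\hat\Phi(B)$ is again of the form \eqref{eq form}. Its parameters $(A',D',s',v',x')$ and $\zeta$ are smooth functions of $(\eta,A,D,s,v,x)$, including at $\eta=0$, where
\begin{align*}
A'&=\Phi(A),\qquad D'=D\mathfrak qD-\mathfrak p,\qquad \zeta=D'^{-1}\Gamma_A^*v,\\
s'&=L_\tau s+\tfrac12(x^{-1}s+sx^{-1}),\\
v'&=L_Av+\tfrac12vx^{-1}+\Gamma_{A'}\zeta,\\
x'&=1-\langle s,s\rangle_\tau-\langle v,v\rangle_A-\zeta^TD'\zeta .
\end{align*}
For fixed $\eta>0$, the matrix $R$ is a smooth function of $\hat\Phi_*(B)$, and it is the identity if $\hat\Phi_*(B)$ is block diagonal.
\end{proposition}

\begin{proof}
Since $\eps B_*^{-1}=\diag(x^{-1},\eps D^{-1})$, all the entries of $\hat\Phi(B)$ are smooth in $\eta$ at $\eta=0$. The old blocks contribute to $\hat\Phi_a$ the matrix
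\[
\begin{pmatrix}\tau_a+\eta(L_\tau s)_a&\eta(L_Av)_a^T\\ \eta(L_Av)_a&\Phi_a(A)\end{pmatrix}+O(\eta^2).
\]
The new block contributes
\[
\eps+\frac\eps2\left(\frac{B_aB_*^{-1}B_a}{y_{a*}}-\frac{B_*}{y_{a*}}-y_{a*}B_*^{-1}\right)
=\frac\eta2\begin{pmatrix}x^{-1}s_a+s_ax^{-1}&x^{-1}v_a^T\\ v_ax^{-1}&0\end{pmatrix}+O(\eta^2).
\]

Next we consider
\[
\hat\Phi_*=\eps+\frac12\sum_a\nu_a\left(2-\frac{B_a}{y_{a*}}-y_{a*}B_a^{-1}+\frac{B_*B_a^{-1}B_*}{y_{a*}}\right).
\]
The upper left block of $B_a^{-1}$ is $(\tau_a+\eta s_a-\eps v_a^TA_a^{-1}v_a)^{-1}$. So the upper left block of $B_a/y_{a*}+y_{a*}B_a^{-1}$ is
\[
2+\eps\Big(\frac{s_a^2}{\tau_a^2}+\frac{v_a^TA_a^{-1}v_a}{\tau_a}\Big)+O(\eta^3).
\]
The lower left block of $B_a^{-1}$ is $-\eta A_a^{-1}v_a/\tau_a+O(\eta^2)$. All blocks of $B_*B_a^{-1}B_*$ except the lower right one are $O(\eta^3)$. Using \eqref{eq Gamma}, we obtain
\begin{equation}\label{eq star}
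\hat\Phi_*=\begin{pmatrix}\eps x^\circ&\eta w^T\\ \eta w&D^\circ\end{pmatrix},
\end{equation}
where $x^\circ,w,D^\circ$ are smooth. Their values at $\eta=0$ are
\[
x^\circ=1-\langle s,s\rangle_\tau-\langle v,v\rangle_A,\qquad w=-\Gamma_A^*v,\qquad D^\circ=D\mathfrak qD-\mathfrak p .
\]

The lower left block of $R\hat\Phi_*R^T$, divided by $\eta$, is smooth and equals $w+D^\circ\zeta$ at $\eta=0$. The implicit function theorem gives a smooth $\zeta=\zeta(\eta,x^\circ,w,D^\circ)$ for which this block vanishes, and $\zeta=0$ when $w=0$. At $\eta=0$, conjugation by $R$ replaces $x^\circ$ by $x^\circ-\zeta^TD^\circ\zeta$ and adds $(A_a'-\tau_a)\zeta$ to the new $v_a$. It leaves the other parameters unchanged. The formulas follow.
\end{proof}

\subsection{Fixed points}

The next definition lists the properties which we carry through the induction.

\begin{definition}\label{def adm}
Let $\nu$ and $p$ be as in \S\ref{subsec fixed}. A tuple $\bA$ of positive definite $k\times k$ matrices with $\Phi(\bA)=\bA$ is \emph{admissible with eigenvalue $\mu$} if the following hold.

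\noindent (A1) The $\Or(k)$-orbit of $\bA$ has dimension $\dim\Or(k)$, and there is an affine subspace $S$ through $\bA$ complementary to it. There is a smooth map $\pi$ from a neighborhood of $\bA$ to $\Or(k)$ such that $\pi(A)\cdot A\in S$ for all $A$, and $\pi=1$ on $S$.

\noindent (A2) $\bA$ is a hyperbolic fixed point of the \emph{reduced map} $\bar\Phi(A)=\pi(\Phi(A))\cdot\Phi(A)$ on $S$.

\noindent (A3) The number $\mu<\frac12$ is a simple eigenvalue of $L_\bA$, and all the other eigenvalues of $L_\bA$ exceed $\frac12$.
\end{definition}

Let $\bA$ be admissible. Take $r=1$ in \eqref{eq form}, and let $\hat S$ be the affine space of such tuples with $A\in S$. We follow $\hat\Phi$ by the rotation $R$ and then by $\diag(1,\pi(A'))$. This defines a map $F_\eta$ on an open subset of $\hat S$. In the coordinates $(A,D,s,v,x)$ it is smooth at $\eta=0$.

We now describe $F_0$. The variable $A$ evolves by $\bar\Phi$. When $A=\bA$, put $E=\mathfrak q^{1/2}D\mathfrak q^{1/2}$. Then $E$ evolves by $E\mapsto E^2-\mathfrak q^{1/2}\mathfrak p\,\mathfrak q^{1/2}$. This map has the fixed point
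\[
E=\tfrac12+\big(\tfrac14+\mathfrak q^{1/2}\mathfrak p\,\mathfrak q^{1/2}\big)^{1/2}\geq1 .
\]
Its derivative there is $h\mapsto Eh+hE$, whose eigenvalues are at least $2$. Let $\bD$ be the corresponding value of $D$.

Put $L'=L_\bA+\Gamma_\bA\bD^{-1}\Gamma_\bA^*$, and let $v_*$ be a unit $\mu$-eigenvector of $L_\bA$. Since $\mu\neq1$, Lemma \ref{lem Kahler}(ii) gives $\Gamma_\bA^*v_*=0$. Thus $L'$ is self-adjoint, $L'v_*=\mu v_*$, and $L'>\frac12$ on $v_*^\perp$.

It follows that $F_0$ preserves the plane
\begin{equation}\label{eq plane}
A=\bA,\qquad D=\bD,\qquad s=0,\qquad v=\beta v_*,
\end{equation}
and acts on it by
\begin{equation}\label{eq planar}
\beta'=\Big(\mu+\frac1{2x}\Big)\beta,\qquad x'=1-\beta^2 .
\end{equation}
Along this plane $DF_0$ is block triangular. Apart from the derivative of \eqref{eq planar}, its diagonal blocks are
\begin{equation}\label{eq blocks}
D\bar\Phi(\bA),\qquad h\mapsto Eh+hE,\qquad L_\tau+\frac1x,\qquad L'|_{v_*^\perp}+\frac1{2x}.
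\end{equation}

\begin{proposition}\label{prop step}
Let $\bA$ be admissible with eigenvalue $\mu\neq0$. Let $\hat p$ be an endpoint of the inserted interval. For small $\eps$ the map $\hat\Phi$ has a fixed point $\hat\bA$, of size $k+1$, which is admissible for $\hat p$. As $\eps\to0$, its eigenvalue $\hat\mu$ tends to $\mu-\frac12$, and one eigenvalue of the derivative of its reduced map tends to $2\mu-1$.
\end{proposition}

\begin{proof}
The map \eqref{eq planar} has the fixed point
\[
x=\frac1{2(1-\mu)}\in(0,1),\qquad\beta=\sqrt{1-x}.
\]
Its derivative there has trace $1$ and determinant $-\beta^2/x^2=(2-2\mu)(2\mu-1)$. So its eigenvalues are $2-2\mu$ and $2\mu-1$. Neither has modulus one, because $\mu<\frac12$ and $\mu\neq0$. The last three blocks in \eqref{eq blocks} have eigenvalues greater than $1$, and the first has none of modulus one. Hence $F_0$ has a hyperbolic fixed point. For small $\eta$ we get a nearby hyperbolic fixed point $\hat\bA$ of $F_\eta$, with an eigenvalue near $2\mu-1$.

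We next show that $\hat\Phi(\hat\bA)=\hat\bA$. At $\hat\bA$ we have $\zeta\to0$ and $\pi(A')\to1$ as $\eta\to0$. So $\hat\Phi(\hat\bA)=e^\xi\cdot\hat\bA$, where $\xi\in\so(k+1)$ tends to zero and its off-diagonal blocks are $o(\eta)$. Then $B^{-1/2}\xi B^{1/2}\to0$ for each matrix $B$ of the tuple $\hat\bA$, including $B_*$. Lemma \ref{lem true} gives the assertion.

For (A1) we take the subspace $\hat S$ and the map $\hat\pi=\diag(1,\pi(A'))R$. The codimension of $\hat S$ is $k+\dim\Or(k)=\dim\Or(k+1)$. Suppose that $\xi\in\so(k+1)$ and that $\xi\cdot\hat\bA$ is tangent to $\hat S$. Since $D-\eps x$ is invertible, the off-diagonal blocks of $\xi$ vanish. Since $A$ is close to $\bA$, condition (A1) for $\bA$ then gives $\xi=0$. Thus (A1) holds for $\hat\bA$. The reduced map is $F_\eta$, so (A2) holds as well.

It remains to study the operator $\hat L$ of $\hat\bA$. The tuple $\hat\tau$ defined by $\hat p$ has $\hat\tau_*=\eps$ and $\hat\tau_a-\tau_a\in\{0,2\eps\}$. So $\hat\tau\oplus\hat\bA$ is of the form \eqref{eq form} with $r=2$. As $\eta\to0$, its parameters $s$, $v$ and $x$ tend to $0$, $(0,\beta v_*)$ and $\diag(1,x)$ respectively.

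The operator $\hat L$ acts on variations of the first column below the diagonal. It is the identity on the $k$-dimensional space of variations given by rotating the first basis vector into $\R^k$. A complement of this space consists of the variations which keep $B_*$ block diagonal. They have coordinates $\dot s\in\R^K$ and $\dot x\in\R$, the off-diagonal entries of $s$ and $x$, and $\dot v\in(\R^k)^K$, the first column of $v$. The operator which $\hat L$ induces on the quotient is therefore the derivative, in these directions, of the map in Proposition \ref{prop limit}. As $\eta\to0$ it tends to
\[
\dot s'=\Big(L_\tau+\frac12+\frac1{2x}\Big)\dot s,\qquad
\dot v'=\Big(L'+\frac12\Big)\dot v-\frac{\beta\dot x}{2x}v_*,\qquad
\dot x'=-\beta\langle v_*,\dot v\rangle_\bA .
\]
On the variables $\dot s$ and $\dot v\in v_*^\perp$ all the eigenvalues exceed $1$. On the remaining plane the trace is $\mu+\frac12$ and the determinant is $-\beta^2/(2x)=\mu-\frac12$. So the eigenvalues there are $1$ and $\mu-\frac12$. Since $\hat L$ is self-adjoint, its eigenvalues are real, and (A3) follows by continuity.
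\end{proof}

\begin{corollary}\label{cor tower}
For every $j\geq0$ there is an admissible tuple with $K=j+2$ and $k=j+1$ whose eigenvalue satisfies $|\mu-(\frac13-\frac j2)|<\frac1{10}$.
\end{corollary}

\begin{proof}
For $j=0$ take $\nu=(\frac12,\frac12)$ and let $p$ be the middle endpoint. Then $y_{12}=1$ and $\tau=(\frac12,\frac12)$. The left endpoint gives the fixed point $\bA=(\frac12,\frac32)$. Condition (A1) is trivial, since $k=1$. By \eqref{eq Ltau}, applied at the left endpoint, $D\Phi(\bA)$ has eigenvalues $0$ and $\frac53$. By \eqref{eq L} we have $L_\bA=\diag(\frac13,1)$. So $\bA$ is admissible with $\mu=\frac13$.

The stated inequality excludes $\mu=0$ for every $j$. Hence we may apply Proposition \ref{prop step} repeatedly.
\end{proof}

\subsection{Orbits over the shift}

From now on $\Sigma=\{\pm1\}^\Z$ and $(\sigma\omega)_j=\omega_{j+1}$, unless stated otherwise.

\begin{proposition}\label{prop shift}
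Let $\bA$ be admissible with eigenvalue $\mu=-m\leq-5$, and put $c=1+\frac1m$. For small $\eps$ there are a smooth $\Or(k+1)$-valued map $\hat\pi$ and a regular orbit $B:\Sigma\to\hat S$ of the map $B\mapsto\hat\pi(\hat\Phi(B))\cdot\hat\Phi(B)$ with the following properties.

\noindent $($i$)$ Consider the eigenvalues of the matrices $B_a^{-1}\hat\Phi_a(B)$ at $\omega$, for all blocks including $*$. If $\omega_0=\omega_1$, they all lie in $(c^{-1},c)$. Otherwise exactly one lies outside this interval. It is greater than $c$ if $\omega_0>\omega_1$, and less than $c^{-1}$ if $\omega_0<\omega_1$.

\noindent $($ii$)$ At the constant sequence $-1$ we have $\hat\Phi(B)\neq B$.
\end{proposition}

\begin{proof}
We modify $F_\eta$ by applying in addition the reflection $\diag(-1,1,\dots,1)$ whenever $\langle v_*,v'\rangle_\bA<0$. This reflection replaces $v'$ by $-v'$. The modified map is smooth where $\langle v_*,v'\rangle_\bA\neq0$, and it defines $\hat\pi$. For $\eta=0$ and $\beta>0$, its restriction to the plane \eqref{eq plane} is
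\begin{equation}\label{eq abs}
\beta'=\Big|\frac1{2x}-m\Big|\,\beta,\qquad x'=1-\beta^2 .
\end{equation}

We look for an orbit on which $\frac1{2x}-m$ has the sign $\omega_0$. Given a continuous function $\beta:\Sigma\to[\frac9{10},1]$, put
\begin{equation}\label{eq bx}
b=\frac{\beta\circ\sigma}{\beta}\in\Big[\frac9{10},\frac{10}9\Big],\qquad x=\frac1{2(m+\omega_0b)}\in(0,0.13).
\end{equation}
Then $(\beta,x)$ is an orbit of \eqref{eq abs} provided that $\beta=\sqrt{1-x\circ\sigma}$. The right side again takes values in $[\frac9{10},1]$. In the supremum norm, the maps $\beta\mapsto b$, $b\mapsto x$ and $x\mapsto\sqrt{1-x}$ have Lipschitz constants at most $3$, $2(0.13)^2$ and $1$. So their composition is a contraction, and the required $\beta$ exists.

We next check that this orbit is regular. For \eqref{eq abs} the operator \eqref{eq reg} is
\[
(\dot\beta,\dot x)\longmapsto\Big(\dot\beta\circ\sigma-b\dot\beta+\frac{\omega_0\beta}{2x^2}\dot x,\;\;\dot x\circ\sigma+2\beta\dot\beta\Big).
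\]
Given the value of the first component, we solve for $\dot x$ and substitute into the second. We are left with multiplication by $2\beta\geq1.8$, plus an operator on $\dot\beta$ of norm at most $\sup 2x^2(1+b)/\beta<0.1$. This sum is invertible.

The first two blocks in \eqref{eq blocks} are constant and have no eigenvalue of modulus one. The last two are diagonal in a fixed basis, with entries greater than $3$. The reflection only multiplies the last block by $\omega_0$. So by Lemma \ref{lem persist} the orbit is regular for the whole modified map at $\eta=0$, and it persists for small $\eta$.

As $\eta\to0$ along these orbits, $B_a^{-1}\hat\Phi_a(B)\to1$ uniformly for $a\neq*$. In \eqref{eq star} we have $w\to0$, $x^\circ\to x\circ\sigma$ and $D^\circ\to\bD$. Hence $B_*^{-1/2}\hat\Phi_*B_*^{-1/2}\to\diag(\rho,1,\dots,1)$, where
\[
\rho=\frac{x\circ\sigma}x=\frac{m+\omega_0b}{m+\omega_1\,b\circ\sigma}.
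\]
If $\omega_0=\omega_1$, then $\rho$ and $\rho^{-1}$ are at most $(m-\frac9{10})/(m-\frac{10}9)<c$. If $\omega_0>\omega_1$, then $\rho\geq(m+\frac9{10})/(m-\frac9{10})>c$. If $\omega_0<\omega_1$, the same bound holds for $\rho^{-1}$. This proves (i).

At the constant sequence $-1$, the $v$-parameters of $B$ and of $\hat\Phi(B)$ tend to $\beta v_*$ and $-\beta v_*$. This proves (ii).
\end{proof}

\section{\bf Ricci iterations on the bundles}\label{sec 4}

In this section we first turn regular orbits of the reduced maps into orbits of the Ricci operator. We then use the Ricci eigenvalues to distinguish the resulting metrics.

\subsection{Existence of the iterations}

We drop the hats. In the next proposition $\Sigma$ is either the shift space or a point.

\begin{proposition}\label{prop lift}
Let $B^0:\Sigma\to S$ be a regular orbit of $B\mapsto\pi(\Phi(B))\cdot\Phi(B)$ for the weights $\nu^0$. Here $S$ is an affine subspace and $\pi$ is a smooth $\Or(k)$-valued map defined near $\Phi(B^0(\Sigma))$. Then there is a sequence of spaces \eqref{eq M}, with $n_a=T\nu_a$, $\nu\to\nu^0$ and $T\to\infty$, on each of which there are invariant metrics $g_\omega=T(y,B,X)(\omega)$ and elements $P_\omega\in\Or(k)$, continuous in $\omega\in\Sigma$, with
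\begin{equation}\label{eq orbit}
P_\omega\cdot\Rc g_\omega=g_{\sigma\omega}.
\end{equation}
Along this sequence $y\to y(\nu^0)$, $B\to B^0$ and $P\to\pi(\Phi(B^0))$ uniformly, and $X$ converges uniformly to a positive definite limit.
\end{proposition}

\begin{proof}
By Lemma \ref{lem Kahler}(iii) there are rational weights $\nu$, arbitrarily close to $\nu^0$, for which $y(\nu)$ is a hyperbolic fixed point of $\Psi$. By Lemma \ref{lem persist}(i), the reduced map for $\nu$ has a regular orbit $B$ close to $B^0$. Put $P=\pi(\Phi(B))$.

We next solve $P\cdot(X\mathfrak bX-\mathfrak a)=X\circ\sigma$, where $\mathfrak a$ and $\mathfrak b$ are evaluated along $B$. For positive definite $X$ this is equivalent to $X=\mathcal C(X)$, where
\[
\mathcal C(X)=\mathfrak b^{-1/2}\Big(\mathfrak b^{1/2}\big(P^{-1}\cdot(X\circ\sigma)+\mathfrak a\big)\mathfrak b^{1/2}\Big)^{1/2}\mathfrak b^{-1/2}.
\]
For continuous positive definite $X_1,X_2$ on $\Sigma$, let $d(X_1,X_2)$ be the least $t\geq0$ with $e^{-t}X_1\leq X_2\leq e^tX_1$. This is Thompson's metric \cite{Th63}, and it is complete. Since $\mathfrak a\geq0$ and the square root is operator monotone, we have $d(\mathcal CX_1,\mathcal CX_2)\leq\frac12d(X_1,X_2)$. So $\mathcal C$ has a fixed point $X$, which depends continuously on $\nu$.

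The same inequality shows that $D\mathcal C$ at $X$ has norm at most $\frac12$ for the norm $\sup_\Sigma\|X^{-1/2}hX^{-1/2}\|$. The operator \eqref{eq reg} for the variable $X$ is $1-D\mathcal C$ followed by $h\mapsto-P\cdot(h\mathfrak bX+X\mathfrak bh)$. Both factors are invertible.

Now consider, on triples $(y,B,X)$ with $B\in S$, the map
\begin{equation}\label{eq full}
(y,B,X)\longmapsto\pi(B')\cdot(y',B',X'),\qquad(y',B',X')=(\Psi,\Phi,\Xi)+T^{-1}\mathcal E .
\end{equation}
For $T^{-1}=0$ it is triangular in $y$, $B$ and $X$. By Lemma \ref{lem persist}(ii), the orbit $(y(\nu),B,X)$ is regular, and so it persists for all large $T$. We choose $T$ large with all the $T\nu_a$ integers. Proposition \ref{prop Ricci} then gives \eqref{eq orbit}.
\end{proof}

\subsection{Isometry classes and limiting behavior}

\begin{proof}[Proof of the Main Theorem]
Corollary \ref{cor tower} with $j=11$ gives an admissible tuple with $13$ blocks, size $12$ and $\mu<-5$. We apply Proposition \ref{prop shift}, which raises these numbers to $K=14$ and $k=13$, and then Proposition \ref{prop lift}. We take a space $M$ far out in the resulting sequence, and put
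\[
\Lambda=\{P\cdot g_\omega:\ P\in\Or(k),\ \omega\in\Sigma\}.
\]
This set is compact, and $\Rc(\Lambda)=\Lambda$ by \eqref{eq orbit} and equivariance.

Consider the eigenvalues of $\Rc g_\omega$ relative to $g_\omega$. Those on $V_a\otimes V_b$ are close to $1$. Those on $V_a\otimes\R^k$ are close to the eigenvalues in Proposition \ref{prop shift}(i), each repeated $n_a$ times. Only $\dim\so(k)=78$ further eigenvalues remain, and we may assume that $n_a>78$ for all $a$.

For $g\in\Lambda$, put $\theta(g)=1$ if more than $78$ Ricci eigenvalues of $g$ exceed $c$. Put $\theta(g)=-1$ if more than $78$ of them are less than $c^{-1}$, and put $\theta(g)=0$ otherwise. Here eigenvalues are counted with multiplicity. Then $\theta$ is an isometry invariant, and Proposition \ref{prop shift}(i) gives
\begin{equation}\label{eq theta}
\theta\big(\Rc^j(P\cdot g_\omega)\big)=\tfrac12(\omega_j-\omega_{j+1}),\qquad j\geq0 .
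\end{equation}
In particular $\theta$ is continuous on $\Lambda$, which is a quotient of the compact space $\Or(k)\times\Sigma$.

We record two consequences of \eqref{eq theta}. First, if $g_\omega$ and $g_{\omega'}$ are isometric, then $\omega_j-\omega_j'$ is independent of $j\geq0$. So $\omega_j=\omega'_j$ for all $j\geq0$, unless both sequences are constant for $j\geq0$. Second, if $g_\omega$ is Einstein, then $\Rc^jg_\omega=\Rc g_\omega$ for all $j\geq1$. This metric has all its Ricci eigenvalues equal to $1$, so $\omega_j$ is constant for $j\geq1$.

\vskip .1cm
(i) The map $g\mapsto(|\theta(\Rc^jg)|)_{j\geq0}$ is continuous, depends only on the isometry class of $g$, and carries $\Rc$ to the shift. It is onto by \eqref{eq theta}. The entropy of a map is at least that of any factor, and the shift has entropy $\log2$.

\vskip .1cm
(ii) For $p\geq2$ choose $\omega$ of least period $p$. The metric $\Rc^qg_\omega$ is isometric to $g_{\sigma^q\omega}$. By the first consequence above, it is isometric to $g_\omega$ exactly when $p$ divides $q$. By the second, $g_\omega$ is not Einstein.

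For $p=1$ let $\omega$ be the constant sequence $-1$. Then $\Rc g_\omega$ is isometric to $g_\omega$. If $g_\omega$ were Einstein, a comparison of volumes would give $\Rc g_\omega=g_\omega$. This is excluded by Proposition \ref{prop shift}(ii), once $M$ is far enough out in the sequence.

\vskip .1cm
(iii) Let $\Sigma_0\subset\Sigma$ consist of the sequences with no three equal consecutive entries. This set is closed and shift invariant, and its elements have uncountably many different restrictions to $j\geq0$. For $\omega\in\Sigma_0$ define $Q_j\in\Or(k)$ by $Q_0=1$ and $Q_{j+1}=Q_jP_{\sigma^j\omega}^{-1}$ for $j\in\Z$. Put $g_j=Q_j\cdot g_{\sigma^j\omega}$. Then $\Rc g_j=g_{j+1}$ by \eqref{eq orbit}, and different restrictions of $\omega$ give non-isometric metrics $g_0$.

The $g_j$ lie in the compact set $\{P\cdot g_{\omega'}:P\in\Or(k),\ \omega'\in\Sigma_0\}$, which contains no Einstein metric. Every limit point modulo diffeomorphisms is isometric to a member of this set. Finally, $\theta(g_j)$ takes each of the values $1$ and $-1$ infinitely often in each direction. So in each direction the sequence has two non-isometric limit points. This completes the proof.
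\end{proof}

\begin{remark}\label{rem recurrence}
For the metrics in (ii) we have $\Rc^pg=P\cdot g$ with $P\in\Or(k)$, and hence $\Rc^{jp}g=P^j\cdot g$. Since $\Or(k)$ is compact, these tensors return arbitrarily close to $g$ without any change of coordinates. Our argument does not decide whether $P$ has finite order. It also gives no estimate for the dimension of $M$.
\end{remark}

\section{\bf Einstein metrics with very negative Lichnerowicz eigenvalues}\label{sec 5}

In this section we lift the fixed points of Proposition \ref{prop step} in place of the orbits over the shift. We use the convention that the Lichnerowicz Laplacian of a metric with $\Rc g=g$ is $\Delta_L=\nabla^*\nabla-2\mathring R+2$.

\begin{theorem}\label{thm Lich}
For every $C>0$ there is a space \eqref{eq M} with an invariant metric $g$ such that $\Rc g=g$ and $\Delta_L$ has an eigenvalue less than $-C$ on invariant trace-free, divergence-free symmetric $2$-tensors.
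\end{theorem}

\begin{proof}
By Corollary \ref{cor tower} and Proposition \ref{prop step}, there is an admissible tuple $\bA$ such that $D\bar\Phi(\bA)$ has an eigenvalue with real part less than $-C$. Apply Proposition \ref{prop lift} with $\Sigma$ a point. We obtain metrics with $\Rc g=e^\xi\cdot g$, where $\xi\in\so(k)$ tends to zero along the sequence, while the ratios of the $Q$-eigenvalues of $g$ stay bounded.

On invariant metrics, $g-\Rc g$ is the gradient of the $\Or(k)$-invariant function $\operatorname{scal}_g+\log\det_Qg$ for the inner product $\tr(g^{-1}hg^{-1}h')$. Hence $\Rc g-g$ is orthogonal to $\xi\cdot g$. Lemma \ref{lem true} shows that $\Rc g=g$ far out in the sequence. The gradient property also shows that the derivative $D\Rc$ at $g$ is self-adjoint on invariant tensors.

By (A1), the derivative of \eqref{eq full} at this fixed point is the map which $D\Rc$ induces on the quotient by the tangent space of the $\Or(k)$-orbit. Along the sequence it converges to a block triangular matrix having $D\bar\Phi(\bA)$ as a diagonal block. So there is an invariant tensor $h\neq0$ with $D\Rc(h)=\kappa h$ and $\kappa<-C$.

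The derivative of the scalar curvature in the direction $h$ is $-\tr_gh$, by the gradient property. Differentiating $\operatorname{scal}_g=\tr_g\Rc g$ shows that it also equals $(\kappa-1)\tr_gh$. Hence $\tr_gh=0$. For every invariant metric the tensor $\Rc g-g$ is divergence-free, by the contracted Bianchi identity. Differentiating this shows that $(\kappa-1)h$ is divergence-free. On trace-free, divergence-free tensors we have $D\Rc=\frac12\Delta_L$ by \cite[Theorem 1.174]{Be87}. Therefore $\Delta_Lh=2\kappa h$, and the theorem is proved.
\end{proof}

\end{document}
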